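\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tsub}{\mathrel{\tilde{\subset}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the eigenfracture approximation]
{A short proof of the eigenfracture approximation\\ of quasi-static crack growth}
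\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{49J45, 74G65, 74R10}
\keywords{Variational fracture, eigenfracture, quasi-static evolution, jump transfer.}

\begin{abstract}
Duong and Friedrich proved that quasi-static eigenfracture evolutions converge to a
quasi-static crack evolution for the antiplane Griffith energy. We give a short proof of
their theorem, in every dimension and with convergence at all times. Its core is a new jump
transfer: the competitor is corrected by a linear formula and then, close to the crack,
averaged and rounded. This replaces the Besicovitch covering, the reflections, the minimal
separating sets and the density estimates of the original argument. The jump transfer lemma
of Francfort and Larsen is not used.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of brittle fracture of {\sc Francfort} and {\sc Marigo} \cite{FM}, a crack
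grows irreversibly, the body minimizes the sum of elastic and surface energy at each time,
and the total energy changes by the work of the loading. For antiplane shear, such evolutions
were constructed by {\sc Francfort} and {\sc Larsen} \cite{FL}; see \cite{DFT} for nonlinear
elasticity. Since computations rely on regularized energies, one would like to know that the
regularized evolutions converge as well. For the Ambrosio--Tortorelli functional this is a
result of {\sc Giacomini} \cite{Gi}, recently extended to planar linearized elasticity in
\cite{DF2}.

This paper concerns the eigenfracture model of {\sc Schmidt, Fraternali}, and {\sc Ortiz}
\cite{SFO}. Its antiplane version is
\[
\int_\Omega Q(\nabla u-\gamma)\dd x+\frac{\kappa}{2\eps}\,\Ld\big(U_\eps(\{\gamma\neq0\})\big),
\]
where $u$ is the displacement, $\gamma$ is the eigendeformation, and $U_\eps$ denotes the
$\eps$-neighborhood. {\sc Duong} and {\sc Friedrich} \cite{DF} constructed quasi-static
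evolutions for a finite-element form of this energy. Their main result
\cite[Theorem~2.3]{DF} states that these converge, as $\eps\to0$, to an evolution in the sense
of \cite{FL}. Our aim is to give a simpler proof of that result.

The difficulty is to pass to the limit in the minimality condition. A competitor $\phi$ for the
limit problem may jump on the limit crack $\Gamma$ for free, so these jumps have to be moved
onto the approximating cracks $\Gamma_n$. In \cite{FL} one covers the jump set by small cubes,
closes the holes of $\Gamma_n$ in each cube with a level set given by the coarea formula, and
reflects $\phi$ across the resulting surface. For eigenfracture there is a further obstacle,
since a surface of small area can have a large $\eps$-neighborhood. It is overcome in
\cite[Section~5]{DF} by passing to a separating set of least area, proving a lower density
bound for it, and covering once more. The proof in \cite{DF2} also builds on the construction
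of \cite{FL}. For sharp cracks, another route is provided by $\Gamma$-convergence and integral
representation \cite{GP}.

Our construction rests on three observations. Suppose, for this description, that $v_n\to v$,
that $v_n$ is cracked along $\Gamma_n$, and that $J_\phi\subset J_v$.
\begin{enumerate}
\item \emph{In $BV$, jump transfer is linear.} Let $a$ be a smooth approximation of the
function which equals the ratio of the jumps $[\phi]/[v]$ on $J_\phi$ and vanishes elsewhere.
Then $f_n=\phi+a(v_n-v)$ converges to $\phi$, and outside $\Gamma_n$ its derivative is close to
$\nabla\phi$ in total variation.
\item \emph{A $BV$ estimate is enough.} Let $\zeta$ cut off a $\rho$-neighborhood $A$ of the
crack, let $R$ denote rounding to multiples of $\delta$, and consider
$(1-\zeta)\phi+\zeta R(f_n)$. The squared error in the strain is essentially $\delta^2/\rho$.
The additional crack is of order $\delta^{-1}\int_A|\nabla\phi|\dd x=o(\sqrt\rho)/\delta$.
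Both are small if $\delta$ is a small fixed multiple of $\sqrt\rho$.
\item \emph{Averaging before rounding controls the neighborhood.} If $f_n$ is first averaged on
a scale comparable to $\eps$, the cost of the additional crack is found by counting lattice
points.
\end{enumerate}
The resulting transfer treats the jump sets of all earlier times together and includes the
Dirichlet boundary. It gives stability at every time directly, so no second jump transfer is
needed to extend the limit from a countable set of times.

Several ingredients are known. Closing holes by level sets is the basic idea of \cite{FL}.
Replacing a function by a piecewise constant one through the coarea formula is a standard
device for free-discontinuity problems, see e.g.\ \cite{BDV}, and squares of size smaller than
$\eps$ also appear in \cite{DF2}. The use of Helly's theorem and of Riemann sums follows
\cite{FL,DFT}. Lemma~\ref{lem:strain} is an estimate from \cite{Gi,DF} written in terms of
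projections, and the treatment of broken-off pieces comes from \cite{FSS,DF}. The two static
lemmas are a scalar form of the $\Gamma$-convergence theorem of \cite{SFO}. What we believe to
be new is the transfer described in (1)--(3).

The paper is arranged as follows. Section~\ref{sec:setting} contains the model and the theorem.
In Section~\ref{sec:limit} we deduce the theorem from the jump transfer, which is established in
Section~\ref{sec:transfer}. For completeness, the static lemmas are proved in
Appendix~\ref{sec:app}. Apart from standard facts on $BV$ functions and rectifiable sets
\cite{AFP}, the only result we import is the density theorem of \cite{CT}.

\section{The setting and the main result}\label{sec:setting}

In this section we recall the framework of \cite{DF} and state the theorem.

\subsection{The eigenfracture model}

Let $\Omega\subset\Omega'\subset\R^d$ and $D:=\Omega'\setminus\overline\Omega$ be bounded open
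sets with Lipschitz boundary. Displacements are prescribed on $D$, and
$\partial_D\Omega:=\partial\Omega\cap\Omega'$. We fix $\kappa>0$ and a symmetric positive
definite matrix $\mathbb C$, put $Q(F)=F\cdot\mathbb CF$, and write
\[
\langle F,F'\rangle:=\int_\Omega F\cdot\mathbb CF'\dd x,\qquad \|F\|^2:=\int_\Omega Q(F)\dd x .
\]
All other norms carry a subscript. The space $SBV^2(\Omega')$ consists of all
$v\in SBV(\Omega')$ with $\nabla v\in L^2$ and $\Hd(J_v)<\infty$. The symbol $\tsub$ means
inclusion up to an $\Hd$-null set, $B_r(x)$ is an open ball, and $U_r(E)$ is the closed
$r$-neighborhood of $E$ in $\R^d$.

For each $\eps>0$, let $\T_\eps$ be a triangulation of $\R^d$ by closed simplices of diameter at
most $h=h(\eps)$, where $h(\eps)/\eps\to0$ as $\eps\to0$. We assume the usual estimate for the
nodal interpolation $I_\eps$, valid for instance on shape-regular meshes:
\begin{equation}\label{eq:interp}
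\|\nabla(I_\eps f-f)\|_{L^\infty(T)}\le Ch\|f\|_{W^{2,\infty}(T)}
\qquad\text{for all }T\in\T_\eps,\ f\in W^{2,\infty}(T).
\end{equation}
Let $U^\T_\eps(E)$ be the union of all $T\in\T_\eps$ which meet $U_\eps(E)$, and set
\[
m_\eps(E):=\frac1{2\eps}\Ld\big(U^\T_\eps(E)\big).
\]
Then $m_\eps$ is monotone and subadditive, and
$U_\eps(E)\subset U^\T_\eps(E)\subset U_{\eps+h}(E)$.

From now on, \emph{simplex} means an element of $\T_\eps$ which meets $\Omega'$. By $V^0_\eps$
and $W^0_\eps$ we denote the continuous piecewise affine functions and the piecewise constant
vector fields on these simplices which vanish on $D$. For $\gamma\in W^0_\eps$, the set
$\{\gamma\ne0\}$ is the union of the simplices on which $\gamma$ is nonzero. The energy in the
presence of a previous crack $\Psi$ is
\[
\E_\eps(u,\gamma,\Psi):=\|\nabla u-\gamma\|^2+\kappa\,m_\eps\big(\Psi\cup\{\gamma\ne0\}\big).
\]

\subsection{Quasi-static evolutions}

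Fix $g\in W^{1,1}([0,1];W^{2,\infty}(\R^d))$ and let $g_\eps(t):=I_\eps g(t)$. A pair
$(u,\gamma)$ is \emph{admissible at time $t$} if $u-g_\eps(t)\in V^0_\eps$ and
$\gamma\in W^0_\eps$.

\begin{definition}\label{def:eps}
An \emph{eigenfracture evolution} assigns to each $t\in[0,1]$ a pair
$(u_\eps(t),\gamma_\eps(t))$, admissible at time $t$, and a union of simplices
$\Gamma_\eps(t)\supset\{\gamma_\eps(t)\neq0\}$, with the following properties.
\begin{itemize}
\item[(a)] $(u_\eps(0),\gamma_\eps(0))$ minimizes $\E_\eps(\cdot,\cdot,\emptyset)$ among pairs
admissible at time $0$.
\item[(b)] $\Gamma_\eps(s)\subset\Gamma_\eps(t)$ for $s\le t$.
\item[(c)] For $t\in(0,1]$, $(u_\eps(t),\gamma_\eps(t))$ minimizes
$\E_\eps(\cdot,\cdot,\Gamma_\eps(t))$ among pairs admissible at time $t$.
\item[(d)] For $t\in[0,1]$,
\[
\E_\eps(u_\eps(t),\gamma_\eps(t),\Gamma_\eps(t))=\E_\eps(u_\eps(0),\gamma_\eps(0),\emptyset)
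+2\int_0^t\langle\nabla u_\eps(s)-\gamma_\eps(s),\partial_t\nabla g_\eps(s)\rangle\dd s .
\]
\end{itemize}
\end{definition}

These are the properties of the evolutions obtained in \cite[Theorem~2.1]{DF}; the way they are
constructed plays no role below. For the limit problem, let
\[
\E(v,\Gamma):=\|\nabla v\|^2+\kappa\Hd(\Gamma),\qquad
\mathcal A(t):=\{v\in SBV^2(\Omega')\colon v=g(t)\text{ on }D\}.
\]

\begin{definition}\label{def:lim}
A \emph{quasi-static crack evolution} assigns to each $t\in[0,1]$ a function
$u(t)\in\mathcal A(t)$ and a rectifiable set $\Gamma(t)\subset\Omega\cup\partial_D\Omega$ with
$J_{u(t)}\tsub\Gamma(t)$, such that the following holds.
\begin{itemize}
\item[(a)] \emph{Initial condition:} $\E(u(0),J_{u(0)})\le\E(v,J_v)$ for all $v\in\mathcal A(0)$.
\item[(b)] \emph{Irreversibility:} $\Gamma(s)\tsub\Gamma(t)$ for $s\le t$.
\item[(c)] \emph{Global stability:} $\E(u(t),\Gamma(t))\le\E(v,\Phi)$ whenever $t\in(0,1]$,
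$v\in\mathcal A(t)$, and $\Gamma(t)\cup J_v\tsub\Phi$.
\item[(d)] \emph{Energy balance:}
$\E(u(t),\Gamma(t))=\E(u(0),\Gamma(0))+2\int_0^t\langle\nabla u(s),\partial_t\nabla g(s)\rangle\dd s$
for $t\in[0,1]$.
\end{itemize}
\end{definition}

\subsection{The approximation theorem}

Let $B(t)\subset\Omega$ be the largest set of finite perimeter, up to null sets, with
$\partial^*B(t)\cap\Omega'\tsub\Gamma(t)$. Its complement $G(t):=\Omega'\setminus B(t)$ is the
part of the body which is still attached to $D$. Along a sequence $\eps_n\to0$ we replace the
index $\eps_n$ by $n$.

\begin{theorem}[Approximation of quasi-static crack growth]\label{thm:main}
Let $\eps_n\to0$, and let $(u_n,\gamma_n,\Gamma_n)$ be corresponding eigenfracture evolutions.
There are a subsequence and a quasi-static crack evolution $(u,\Gamma)$ such that, for every
$t\in[0,1]$,
\begin{itemize}
\item[(i)] $u_n(t)\to u(t)$ in measure on $G(t)$, and hence in $L^1(G(t))$ if
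$\sup_n\|u_n(t)\|_{L^\infty(\Omega')}<\infty$;
\item[(ii)] $\E_n(u_n(t),\gamma_n(t),\Gamma_n(t))\to\E(u(t),\Gamma(t))$;
\item[(iii)] $\nabla u_n(t)-\gamma_n(t)\to\nabla u(t)$ strongly in $L^2(\Omega;\R^d)$, and
$m_n(\Gamma_n(t))\to\Hd(\Gamma(t))$;
\item[(iv)] $\frac1{2\eps_n}\one_{U^\T_n(\Gamma_n(t))}\Ld\rightharpoonup^*\Hd|_{\Gamma(t)}$ as
measures on $\R^d$.
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem~2.3]{DF}. Three comments on the formulation are in order. First, the
evolutions in \cite{DF} are normalized to be uniformly bounded (see (3.1) and the start of
Section~4 there), so (i) gives the $L^1$-convergence stated there. We need the bound for nothing
else. Second, \eqref{eq:interp} and the regularity of $\Omega'$ are used in the proofs of
\cite{DF}, and we have only made them explicit. Third, item (iv) is printed in \cite{DF} with
$\Gamma_n(t)$ in place of its neighborhood. The proof given there concerns the neighborhood, and
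this is the correct reading, see Remark~\ref{rem:iv}.
\end{remark}

\section{Passage to the limit}\label{sec:limit}

We first state two static lemmas and the jump transfer, and then prove Theorem~\ref{thm:main}.
Let
\[
X:=\{v\in SBV^2(\Omega')\cap L^\infty(\Omega')\colon v=0\text{ on }D\}.
\]
A \emph{crack sequence} is a sequence of sets $\Sigma_n$, each a union of simplices of $\T_n$,
with $\sup_nm_n(\Sigma_n)<\infty$. In particular, $\Ld(U_{\eps_n}(\Sigma_n))\to0$.

\begin{lemma}[Compactness and lower bound]\label{lem:lower}
Let $(\Sigma_n)$ be a crack sequence with
$\frac1{2\eps_n}\one_{U_n^\T(\Sigma_n)}\Ld\rightharpoonup^*\mu$. Let
$v_n\in W^{1,\infty}(\Omega')$ satisfy
$\|v_n\|_{L^\infty(\Omega')}+\|\nabla v_n\|_{L^2(\Omega'\setminus\Sigma_n)}\le C$. Then $(v_n)$ is
relatively compact in $L^2(\Omega')$. If $v_n\to v$ in $L^2(\Omega')$, then
$v\in SBV^2(\Omega')$, $\one_{\Sigma_n^c}\nabla v_n\rightharpoonup\nabla v$ weakly in $L^2$, and
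$\Hd|_{J_v}\le\mu$.
\end{lemma}

\begin{lemma}[Recovery sequences]\label{lem:upper}
For each $w\in X$ there are $w_n\in V_n^0$ and a crack sequence $(\Delta_n)$ such that
$w_n\to w$ and $\one_{\Delta_n^c}\nabla w_n\to\nabla w$ strongly in $L^2(\Omega')$, and
$\limsup_nm_n(\Delta_n)\le\Hd(J_w)$.
\end{lemma}

We say that a crack sequence $(\Sigma_n)$ \emph{carries} $v\in X$ if there are
$v_n\in W^{1,\infty}(\Omega')$ with
\begin{equation}\label{eq:carry}
v_n=0\ \text{ on }D,\qquad v_n\to v\ \text{ in }L^2(\Omega'),\qquad
\sup\nolimits_n\|\nabla v_n\|_{L^2(\Omega'\setminus\Sigma_n)}<\infty .
\end{equation}

\begin{theorem}[Jump transfer]\label{thm:transfer}
Let $(\Gamma_n)$ be a crack sequence which carries $v^1,v^2,\ldots\in X$, and let
$\Gamma=\bigcup_iJ_{v^i}$. For all $\phi\in X$ and $\eta>0$ there are $\phi_n\in V_n^0$ and unions
of simplices $\Delta_n$ such that
\begin{align*}
\limsup_{n\to\infty}\|\one_{\Delta_n^c}\nabla\phi_n-\nabla\phi\|_{L^2(\Omega')}&\le\eta,\\
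\limsup_{n\to\infty}\big(m_n(\Gamma_n\cup\Delta_n)-m_n(\Gamma_n)\big)&\le\Hd(J_\phi\setminus\Gamma)+\eta .
\end{align*}
\end{theorem}

The proof is given in Section~\ref{sec:transfer}. Turning to the evolutions, we abbreviate
\[
e_n(t):=(\nabla u_n(t)-\gamma_n(t))|_\Omega,\qquad\lambda_n(t):=m_n(\Gamma_n(t)),\qquad
\mu_n(t):=\tfrac1{2\eps_n}\one_{U_n^\T(\Gamma_n(t))}\Ld .
\]
By Definition~\ref{def:eps}(d) at $t=0$ and (a),
\begin{equation}\label{eq:init}
\|e_n(0)\|^2+\kappa\lambda_n(0)\le\E_n(\bar u,\bar\gamma,\emptyset)
\quad\text{for all $(\bar u,\bar\gamma)$ admissible at time $0$.}
\end{equation}
In particular, the minimality in Definition~\ref{def:eps}(c) also holds at $t=0$.

\begin{lemma}[Estimate for the strains]\label{lem:strain}
For $0\le s\le t\le1$ we have $\|e_n(t)\|\le\|\nabla g_n(t)\|$ and
\[
\|e_n(t)-e_n(s)\|\le\|\nabla g_n(t)-\nabla g_n(s)\|+\sqrt{\kappa(\lambda_n(t)-\lambda_n(s))}.
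\]
\end{lemma}

\begin{proof}
The linear spaces
$Y_t:=\{(\nabla w-\gamma)|_\Omega\colon w\in V_n^0,\ \gamma\in W_n^0,\ \{\gamma\ne0\}\subset\Gamma_n(t)\}$
increase with $t$. Let $\Pi_t$ be the projection onto the orthogonal complement of $Y_t$ with
respect to $\langle\cdot,\cdot\rangle$. By minimality, $e_n(t)$ is the element of least norm in
$\nabla g_n(t)+Y_t$. Thus $e_n(t)=\Pi_t\nabla g_n(t)$, which gives the first claim. As
$Y_s\subset Y_t$, the field $F:=\Pi_t\nabla g_n(s)$ equals $\Pi_te_n(s)$. It is the strain of a
pair admissible at time $s$ whose eigendeformation is supported in $\Gamma_n(t)$. Minimality at
time $s$ therefore yields
\[
\|e_n(s)-F\|^2=\|e_n(s)\|^2-\|F\|^2\le\kappa(\lambda_n(t)-\lambda_n(s)).
\]
Finally, $\|e_n(t)-F\|\le\|\nabla g_n(t)-\nabla g_n(s)\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Compactness.}
By \eqref{eq:interp}, $g_n(t)\to g(t)$ in $W^{1,\infty}(\Omega')$ uniformly in $t$, and
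$\partial_t\nabla g_n\to\partial_t\nabla g$ in $L^1(0,1;L^2(\Omega))$. Lemma~\ref{lem:strain},
\eqref{eq:init} for the pair $(g_n(0),0)$, and Definition~\ref{def:eps}(d) show that
$\|e_n(t)\|$ and $\lambda_n(t)$ are bounded uniformly in $n$ and $t$.

The measures $\mu_n(t)$ increase with $t$ and are supported in a fixed compact set. Apply
Helly's theorem to $t\mapsto\int f\dd\mu_n(t)$ for a countable dense family of continuous
$f\ge0$. Along a subsequence we obtain
\[
\mu_n(t)\rightharpoonup^*\mu(t),\qquad\lambda_n(t)\to\lambda(t):=\mu(t)(\R^d)
\qquad\text{for all }t\in[0,1],
\]
with $\mu$ increasing. Let $I\subset[0,1]$ be a countable dense set which contains $0$ and all
discontinuity points of $\lambda$.

Let $M:=\sup_t\|g(t)\|_{L^\infty}$, and let $\hat u_n(t)$ be the truncation of $u_n(t)$ at the
levels $\pm(M+1)$. Then $\hat u_n(t)=g_n(t)$ on $D$, and
\begin{equation}\label{eq:trunc}
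\one_{\Gamma_n(t)^c}\nabla\hat u_n(t)=\one_{\Gamma_n(t)^c\cap\{|u_n(t)|<M+1\}}\,e_n(t)
\quad\text{a.e.\ in }\Omega .
\end{equation}
So Lemma~\ref{lem:lower} applies to $\hat u_n(t)$ and $\Gamma_n(t)$. We call the $L^2$-limits of
subsequences of $\hat u_n(t)$ \emph{cluster points at time $t$}. Every cluster point $\hat u$
satisfies
\begin{equation}\label{eq:cluster}
\hat u\in\mathcal A(t),\qquad\Hd|_{J_{\hat u}}\le\mu(t).
\end{equation}
After a last, diagonal extraction, $\hat u_n(t)$ converges to some $u(t)$ for all $t\in I$. For
$t\notin I$, let $u(t)$ be any cluster point at time $t$. We define the increasing family of
rectifiable sets
\[
\Gamma(t):=\bigcup_{\tau\in I,\ \tau\le t}J_{u(\tau)}\subset\Omega\cup\partial_D\Omega .
\]
By \eqref{eq:cluster} and the monotonicity of $\mu$,
\begin{equation}\label{eq:lsc}
\Hd|_{\Gamma(t)}\le\mu(t)\qquad\text{for all }t\in[0,1].
\end{equation}

\emph{Step 2: Stability.}
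We claim that, for all $t\in[0,1]$ and $v\in\mathcal A(t)$,
\begin{equation}\label{eq:stab}
\limsup_{n\to\infty}\|e_n(t)\|^2\le\|\nabla v\|^2+\kappa\Hd(J_v\setminus\Gamma(t)).
\end{equation}
Truncating $v$ at $\pm M$ does not increase the right-hand side, so we may assume
$\phi:=v-g(t)\in X$. For $\tau\in I$ with $\tau\le t$, the functions $\hat u_n(\tau)-g_n(\tau)$
show that $(\Gamma_n(t))_n$ carries $u(\tau)-g(\tau)$. Let $\phi_n,\Delta_n$ be given by
Theorem~\ref{thm:transfer}. The pair $(g_n(t)+\phi_n,\one_{\Delta_n}\nabla\phi_n)$ is admissible at
time $t$, whence
\[
\|e_n(t)\|^2\le\|\nabla g_n(t)+\one_{\Delta_n^c}\nabla\phi_n\|^2
+\kappa\big(m_n(\Gamma_n(t)\cup\Delta_n)-m_n(\Gamma_n(t))\big).
\]
Letting $n\to\infty$ and then $\eta\to0$ proves \eqref{eq:stab}. In the same way,
Lemma~\ref{lem:upper} and \eqref{eq:init} give
\begin{equation}\label{eq:stab0}
\limsup_{n\to\infty}\|e_n(0)\|^2+\kappa\lambda(0)\le\E(v,J_v)\qquad\text{for all }v\in\mathcal A(0).
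\end{equation}

\emph{Step 3: Convergence of the strains.}
We first show that, along any subsequence,
\begin{equation}\label{eq:strong}
\hat u_n(t)\to\hat u\ \text{ in }L^2(\Omega')\ \text{ and }\ J_{\hat u}\tsub\Gamma(t)
\qquad\Longrightarrow\qquad\|e_n(t)-\nabla\hat u\|\to0 .
\end{equation}
Let $F_n$ be the field in \eqref{eq:trunc}. Then $F_n\rightharpoonup\nabla\hat u$ by
Lemma~\ref{lem:lower}. By \eqref{eq:trunc}, and by \eqref{eq:stab} with $v=\hat u$,
\[
\limsup_{n\to\infty}\big(\|F_n\|^2+\|e_n(t)-F_n\|^2\big)
=\limsup_{n\to\infty}\|e_n(t)\|^2\le\|\nabla\hat u\|^2 .
\]
This forces $F_n\to\nabla\hat u$ and $e_n(t)-F_n\to0$ strongly, which is \eqref{eq:strong}.

In particular, $e_n(t)\to\nabla u(t)$ for $t\in I$. If $t\notin I$, then $\lambda$ is continuous at
$t$, and Lemma~\ref{lem:strain} with $s\in I$, $s\nearrow t$, shows that $(e_n(t))_n$ is a Cauchy
sequence. Thus $e_n(t)$ has a strong limit $e(t)$ for every $t$. By the same lemma, $e$ is bounded
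and is continuous at each point of $[0,1]\setminus I$. Dominated convergence in
Definition~\ref{def:eps}(d) gives
\begin{equation}\label{eq:balance}
\|e(t)\|^2+\kappa\lambda(t)=\|e(0)\|^2+\kappa\lambda(0)
+2\int_0^t\langle e(s),\partial_t\nabla g(s)\rangle\dd s\qquad\text{for all }t\in[0,1].
\end{equation}

\emph{Step 4: Convergence of the cracks.}
By \eqref{eq:lsc}, and by \eqref{eq:stab0} with $v=u(0)$, we have $\lambda(0)=\Hd(\Gamma(0))$. Put
$H(t):=\|e(t)\|^2+\kappa\Hd(\Gamma(t))$. For $s<t$ in $I$, we use \eqref{eq:stab} at time $s$ with
$v=u(t)-g(t)+g(s)$ and expand the square:
\[
H(t)-H(s)\ge2\langle e(t),\nabla g(t)-\nabla g(s)\rangle-\|\nabla g(t)-\nabla g(s)\|^2 .
\]
Sum this over partitions of $[0,t]$ with points in $I$ and mesh size tending to zero. The sum of
the quadratic terms vanishes in the limit, as $g$ is absolutely continuous. Since $e$ is bounded
and continuous outside a countable set, dominated convergence yields
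\[
H(t)\ge H(0)+2\int_0^t\langle e(s),\partial_t\nabla g(s)\rangle\dd s\qquad\text{for }t\in I .
\]
Comparison with \eqref{eq:balance} shows $\lambda(t)\le\Hd(\Gamma(t))$ for $t\in I$. This extends
to $t\notin I$, because $\lambda$ is continuous there and $\Gamma$ is increasing. Together with
\eqref{eq:lsc} we get
\begin{equation}\label{eq:mu}
\mu(t)=\Hd|_{\Gamma(t)}\qquad\text{for all }t\in[0,1].
\end{equation}
By \eqref{eq:cluster}, \eqref{eq:mu}, and \eqref{eq:strong}, every cluster point $\hat u$ at any
time $t$ satisfies
\begin{equation}\label{eq:all}
J_{\hat u}\tsub\Gamma(t),\qquad\nabla\hat u=e(t)\ \text{ in }\Omega .
\end{equation}
This holds in particular for $u(t)$. Hence (ii)--(iv) are proved. Conditions (a), (c), and (d) of
Definition~\ref{def:lim} are now \eqref{eq:stab0}, \eqref{eq:stab}, and \eqref{eq:balance}, and (b)
holds by construction.

\emph{Step 5: Convergence of the displacements.}
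Suppose that $f\in SBV(\Omega')$ satisfies $f=0$ on $D$, $\nabla f=0$, and $J_f\tsub\Gamma(t)$. Then
$f=0$ a.e.\ on $G(t)$. Indeed, by the coarea formula, for a.e.\ $r>0$ the set
$\{|f|>r\}\subset\Omega$ has finite perimeter and
$\partial^*\{|f|>r\}\cap\Omega'\tsub\Gamma(t)$, so it is contained in $B(t)$.

By \eqref{eq:all}, this applies to $f=\hat u-u(t)$ for every cluster point $\hat u$. Thus
$\hat u_n(t)\to u(t)$ in $L^2(G(t))$. It also applies to $f=u(t)-v$, where $v$ is the truncation of
$u(t)$ at $\pm M$: by \eqref{eq:stab} we have $\|\nabla u(t)\|\le\|\nabla v\|$, and so $\nabla f=0$.
Hence $|u(t)|\le M$ on $G(t)$. On $G(t)$, the functions $u_n(t)$ and $\hat u_n(t)$ can therefore
differ only where $|\hat u_n(t)-u(t)|\ge1$. This proves (i).
\end{proof}

\section{The jump transfer}\label{sec:transfer}

This section contains the proof of Theorem~\ref{thm:transfer}. We begin with the linear
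correction.

\begin{lemma}[Transfer in $BV$]\label{lem:linear}
Let $(\Sigma_n)$ be a crack sequence which carries $v^0,\dots,v^k\in X$, and let $\phi\in X$ with
$J_\phi\tsub\bigcup_{i=0}^kJ_{v^i}$. For each $\beta>0$ there are $f_n\in SBV(\Omega')$ such that
$f_n=0$ on $D$, $f_n\to\phi$ in $L^2(\Omega')$, and
\[
\limsup_{n\to\infty}|Df_n-\nabla\phi\,\Ld|(\Omega'\setminus\Sigma_n)\le\beta .
\]
\end{lemma}

\begin{proof}
The normals of the rectifiable sets $J_\phi$ and $J_{v^i}$ agree up to sign $\Hd$-a.e.\ on their
intersection, and we orient them alike. Let $b_i:=[\phi]/[v^i]$ on
$(J_\phi\cap J_{v^i})\setminus\bigcup_{j<i}J_{v^j}$, and $b_i:=0$ elsewhere. Then
\[
D^s\phi=\sum\nolimits_ib_iD^sv^i,\qquad b_i\in L^1(|D^sv^i|),\qquad b_i=0\quad\Ld\text{-a.e.}
\]
Truncating $b_i$ and approximating the result in $L^2(|D^sv^i|+\Ld)$, we find
$a_i\in C_c^\infty(\Omega')$ for which
\begin{equation}\label{eq:small}
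\int_{\Omega'}|b_i-a_i|\dd|D^sv^i|+\|a_i\|_{L^2(\Omega')}
\end{equation}
is as small as we wish. With $v_n^i$ as in \eqref{eq:carry}, define
\[
f_n:=\phi+\sum\nolimits_ia_i\,(v_n^i-v^i).
\]
Then $f_n=0$ on $D$ and $f_n\to\phi$ in $L^2(\Omega')$. By the product rule,
\[
Df_n-\nabla\phi\,\Ld=\sum\nolimits_i(b_i-a_i)D^sv^i
+\sum\nolimits_i\big(a_i(\nabla v_n^i-\nabla v^i)+(v_n^i-v^i)\nabla a_i\big)\Ld .
\]
The terms $(v_n^i-v^i)\nabla a_i$ tend to zero in $L^1$. By \eqref{eq:carry} and H\"older's
inequality, the variation of the other terms on $\Omega'\setminus\Sigma_n$ is bounded by a fixed
multiple of the quantities \eqref{eq:small}.
\end{proof}

We also need an inequality of {\sc Kneser} \cite{Kn}: for compact $E\subset\R^d$, $r>0$, and
$\alpha\ge1$,
\begin{equation}\label{eq:kneser}
\Ld(U_{\alpha r}(E))\le\alpha^d\Ld(U_r(E)).
\end{equation}
To see this for finite $E$, shrink each Voronoi cell by the factor $1/\alpha$ about its center.
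The cells are convex, so this maps the part of $U_{\alpha r}(E)$ in a cell into the part of
$U_r(E)$ in the same cell. The general case follows by approximating $E$ with finite subsets.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Since $J_\phi$ is rectifiable and has finite measure, there are $k\in\mathbb N$ and a compact set
$K\subset J_\phi\cap\bigcup_{i=1}^kJ_{v^i}$, contained in finitely many Lipschitz images of
$[0,1]^{d-1}$, with
\begin{equation}\label{eq:K}
\Hd(J_\phi\setminus K)\le\Hd(J_\phi\setminus\Gamma)+\eta/2 .
\end{equation}
If $K=\emptyset$, the claim follows from Lemma~\ref{lem:upper}, so let $K\ne\emptyset$. The
construction depends on two parameters $\theta,\rho\in(0,1)$, where $\rho$ is so small that
$A:=U_{2\rho}(K)\subset\Omega'$. Constants $c,C>0$ may depend on $K$, $\phi$, the domains, and
$\sup_nm_n(\Gamma_n)$, but not on $\theta$, $\rho$, or $n$. By the choice of $K$ we have
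$\Ld(A)\le C\rho$. We set
\[
\delta:=\theta\sqrt\rho,\qquad\ell:=\theta\eps_n .
\]
It suffices to consider $n$ so large that $h_n\le\ell\le\rho/5$.

\smallskip\noindent\textbf{Cut-off and linear correction.}
Choose $\zeta\in C_c^\infty(\Omega';[0,1])$ with
\[
\{\zeta=1\}=K,\qquad S:=\supp\zeta\subset U_\rho(K),\qquad|\nabla\zeta|\le C/\rho .
\]
(Multiply a standard cut-off function by $1-\omega$, where $\omega$ is smooth, $0\le\omega\le1$,
$|\nabla\omega|\le1$, and $\{\omega=0\}=K$.) Then
\begin{equation}\label{eq:zeta}
\delta\|\nabla\zeta\|_{L^2(\Omega')}\le C\theta .
\end{equation}
The function $v^0:=(1-\zeta)\phi\in X$ has jump set $J_\phi\setminus K$. Let $w_n$ and $\Delta_n^0$
be given by Lemma~\ref{lem:upper} for $v^0$, and put $\Sigma_n:=\Gamma_n\cup\Delta_n^0$. Then
\begin{equation}\label{eq:Sigma}
\limsup_{n\to\infty}\big(m_n(\Sigma_n)-m_n(\Gamma_n)\big)\le\Hd(J_\phi\setminus K).
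\end{equation}
The crack sequence $(\Sigma_n)$ carries $v^0,\dots,v^k$, and the jump sets of these functions cover
$J_\phi$. Let $f_n$ be given by Lemma~\ref{lem:linear} with $\beta=\rho$. By H\"older's inequality,
\begin{equation}\label{eq:fn}
\limsup_{n\to\infty}|Df_n|(A\setminus\Sigma_n)\le\int_A|\nabla\phi|\dd x+\rho
\le C\sqrt\rho\,\big(\|\nabla\phi\|_{L^2(A)}+\sqrt\rho\big).
\end{equation}
It remains to approximate $\zeta\phi=\phi-v^0$.

\smallskip\noindent\textbf{Averaging and rounding.}
Let $Z$ be the set of vertices of the simplices which meet $S$. For $z\in Z$, put
$O_z:=B_{2\ell}(z)\cap D$ if $z$ is a vertex of some simplex meeting $D$, and
$O_z:=B_{2\ell}(z)$ otherwise. Since $D$ is Lipschitz and $h_n\le\ell$, we have
$\Ld(O_z)\ge c\ell^d$. For an offset $\sigma\in[0,1)$, to be chosen below, define
\[
\bar f_n(z):=\frac1{\Ld(O_z)}\int_{O_z}f_n\dd x,\qquad
p_n(z):=\delta\Big\lfloor\frac{\bar f_n(z)}\delta+\sigma\Big\rfloor .
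\]
Note that $|p_n-\bar f_n|\le\delta$, and that $p_n(z)=0$ whenever $O_z\subset D$. Let $\psi_n$ be the
continuous piecewise affine function with value $\zeta(z)p_n(z)$ at $z\in Z$ and value $0$ at all
other vertices. Then $\psi_n\in V_n^0$. Let $\Delta_n^1$ be the union of the simplices which meet
$S$ and on whose vertices $p_n$ is not constant. Our competitor is
\[
\phi_n:=w_n+\psi_n\in V_n^0,\qquad\Delta_n:=\Delta_n^0\cup\Delta_n^1 .
\]

\smallskip\noindent\textbf{Surface energy.}
Consider the lattice points $q\in\frac\ell{\sqrt d}\Z^d$ with $\dist(q,S)\le\ell$. The balls
$B_{4\ell}(q)$ lie in $A$, and their overlap is bounded in terms of $d$. We call $q$ \emph{cut} if
$p_n$ is not constant on $Z\cap B_{2\ell}(q)$. We call $q$ \emph{new} if it is cut and
$B_{4\ell}(q)\cap\Sigma_n=\emptyset$.

For $z,z'\in Z\cap B_{2\ell}(q)$, the sets $O_z$ and $O_{z'}$ lie in $B_{4\ell}(q)$. Poincar\'e's
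inequality on this ball gives
\[
|\bar f_n(z)-\bar f_n(z')|\le C\ell^{1-d}|Df_n|(B_{4\ell}(q)).
\]
For real numbers $r\le r'$, the set of $\sigma\in[0,1)$ with
$\lfloor r+\sigma\rfloor\ne\lfloor r'+\sigma\rfloor$ has measure at most $r'-r$. Apply this to the
smallest and the largest value of $\bar f_n/\delta$ on $Z\cap B_{2\ell}(q)$. It follows that $q$ is
cut for a set of offsets of measure at most $C\delta^{-1}\ell^{1-d}|Df_n|(B_{4\ell}(q))$. We sum over
those $q$ for which $B_{4\ell}(q)$ misses $\Sigma_n$. This bounds the mean number of new points, so
we can fix $\sigma=\sigma_n$ such that
\begin{equation}\label{eq:count}
\#\{q\text{ new}\}\le C\delta^{-1}\ell^{1-d}|Df_n|(A\setminus\Sigma_n).
\end{equation}

Let $T$ be one of the simplices forming $\Delta_n^1$, and pick a lattice point $q$ within distance
$\ell/2$ of $T\cap S$. Then $T\subset B_{2\ell}(q)$, so $q$ is cut, and
$U_n^\T(T)\subset B_{\eps_n+3\ell}(q)$. If $q$ is not new, the last ball is contained in
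$U_{\eps_n+7\ell}(\Sigma_n)$. Therefore
\[
U_n^\T(\Sigma_n\cup\Delta_n^1)\subset U_{(1+7\theta)\eps_n}(\Sigma_n)\cup
\bigcup_{q\text{ new}}B_{4\eps_n}(q).
\]
By \eqref{eq:kneser} and \eqref{eq:count},
\[
m_n(\Gamma_n\cup\Delta_n)\le(1+7\theta)^dm_n(\Sigma_n)
+C\theta^{1-d}\delta^{-1}|Df_n|(A\setminus\Sigma_n).
\]
Inserting \eqref{eq:Sigma}, \eqref{eq:fn}, and $\delta=\theta\sqrt\rho$, we arrive at
\begin{equation}\label{eq:surface}
\limsup_{n\to\infty}\big(m_n(\Gamma_n\cup\Delta_n)-m_n(\Gamma_n)\big)
\le\Hd(J_\phi\setminus K)+C\theta+C\theta^{-d}\big(\|\nabla\phi\|_{L^2(A)}+\sqrt\rho\big).
\end{equation}
In particular, $\Ld(\Delta_n)\to0$.

\smallskip\noindent\textbf{Elastic energy.}
Let $S_n$ be the union of the simplices which meet $S$. We extend $\bar f_n$ and $p_n$ to piecewise
constant functions on $S_n$, using on each simplex the values at one of its vertices. Then
\[
|\bar f_n(x)-\phi(x)|\le C\ell^{-d}\int_{B_{3\ell}(x)}|f_n(y)-\phi(x)|\dd y
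\qquad\text{for a.e.\ }x\in S_n .
\]
Since $f_n\to\phi$ in $L^2(\Omega')$ and translations are continuous in $L^2$, this implies
$\|\bar f_n-\phi\|_{L^2(S_n)}\to0$. On $S_n\setminus\Delta_n^1$ we have
$\nabla\psi_n=p_n\nabla I_n\zeta$, and outside $S_n$ both $\psi_n$ and $\zeta$ vanish. Moreover,
$\nabla I_n\zeta\to\nabla\zeta$ uniformly by \eqref{eq:interp}. From $|p_n-\bar f_n|\le\delta$ and
\eqref{eq:zeta} we thus obtain
\[
\limsup_{n\to\infty}\|\nabla\psi_n-\phi\nabla\zeta\|_{L^2(\Omega'\setminus\Delta_n^1)}
\le\delta\|\nabla\zeta\|_{L^2(\Omega')}\le C\theta .
\]
Now $\nabla\phi=\nabla v^0+\phi\nabla\zeta+\zeta\nabla\phi$, and
$\|\nabla w_n-\nabla v^0\|_{L^2(\Omega'\setminus\Delta_n^0)}\to0$. As $\Ld(\Delta_n)\to0$, we conclude
that
\begin{equation}\label{eq:elastic}
\limsup_{n\to\infty}\|\one_{\Delta_n^c}\nabla\phi_n-\nabla\phi\|_{L^2(\Omega')}
\le C\theta+\|\nabla\phi\|_{L^2(A)} .
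\end{equation}

Finally, $\|\nabla\phi\|_{L^2(A)}\to0$ as $\rho\to0$. Choosing first $\theta$ and then $\rho$ small,
the theorem follows from \eqref{eq:K}, \eqref{eq:surface}, and \eqref{eq:elastic}.
\end{proof}

\appendix

\section{Proofs of the static lemmas}\label{sec:app}

The arguments below are standard. We include them because \cite{SFO} is written for linearized
elasticity, while we need the scalar statements in localized form and with boundary conditions.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
By the coarea formula there is $r_n\in(0,\eps_n)$ such that
$E_n:=\{\dist(\cdot,\Sigma_n)<r_n\}$ has perimeter at most $2m_n(\Sigma_n)$. The functions
$z_n:=v_n\one_{E_n^c}$ have bounded $\|z_n\|_{L^\infty}+\|\nabla z_n\|_{L^2}+\Hd(J_{z_n})$. By
Ambrosio's theorem \cite[Theorems~4.7 and~4.8]{AFP}, they are relatively compact in $L^2(\Omega')$,
every limit lies in $SBV^2(\Omega')$, and the gradients converge weakly in $L^2$ to its gradient.
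As $\Ld(E_n)\to0$, we have $v_n-z_n\to0$ in $L^2$ and
$\one_{E_n\setminus\Sigma_n}\nabla v_n\rightharpoonup0$ in $L^2$. This proves everything except
$\Hd|_{J_v}\le\mu$.

Fix a unit vector $\xi$, an open set $V\subset\subset\Omega'$, and $\alpha>0$. Along a subsequence,
$v_n\to v$ in $L^2(L\cap\Omega')$ for a.e.\ line $L$ parallel to $\xi$. Set
\[
N_n(L):=\frac1{2\eps_n}\mathcal H^1\big(L\cap V\cap U_{\eps_n}(\Sigma_n)\big)
+\alpha\int_{(L\cap\Omega')\setminus\Sigma_n}|\nabla v_n|^2\dd\mathcal H^1 .
\]
We claim that $\liminf_nN_n(L)$ is at least the number of jump points of $v|_L$ in $V$. We may assume
that the lower limit is finite and is a limit. Given finitely many jump points, choose disjoint
closed intervals in $L\cap V$ centered at them. Each interval meets $\Sigma_n$ for all large $n$.
Otherwise a subsequence of $(v_n)$ would be bounded in $H^1$ of that interval, and $v|_L$ could not
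jump there. Hence, for large $n$, each interval contributes a separate segment of length $2\eps_n$
to $L\cap V\cap U_{\eps_n}(\Sigma_n)$, and the claim follows.

We integrate over $L$. Fatou's lemma and the slicing formula for jump sets \cite[Section~3.11]{AFP}
give
\[
\int_{J_v\cap V}|\nu_v\cdot\xi|\dd\Hd\le\mu(\overline V)+C\alpha .
\]
Letting $\alpha\to0$ and exhausting open sets from within, we get
$|\nu_v\cdot\xi|\,\Hd|_{J_v}\le\mu$. It remains to take the supremum over a countable dense set of
directions $\xi$.
\end{proof}

\begin{remark}\label{rem:iv}
After a further extraction, $\mathcal H^1(L\cap U_{\eps_n}(\Sigma_n))\to0$ for a.e.\ $L$. Near each
jump point, the $1$-Lipschitz function $\dist(\cdot,\Sigma_n)$ then falls from above $\eps_n$ to $0$
and rises above $\eps_n$ again. So the proof also works with
$U_{\eps_n}(\Sigma_n)\setminus\Sigma_n$ in place of $U_{\eps_n}(\Sigma_n)$. In
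Theorem~\ref{thm:main}, the set $U_{\eps_n}(\Gamma_n(t))\setminus\Gamma_n(t)$ therefore accounts for
the whole limit of $m_n(\Gamma_n(t))$, and $\Ld(\Gamma_n(t))/\eps_n\to0$. This is why (iv) has to be
stated for the neighborhoods.
\end{remark}

For the recovery sequences we use the following result of {\sc Cortesani} and {\sc Toader}
\cite[Theorem~3.1]{CT}. Let $B$ be an open ball and $w\in SBV^2(B)\cap L^\infty(B)$. Then there are
uniformly bounded functions $f_j$ and finite unions $P_j$ of closed $(d-1)$-simplices such that
$f_j\in W^{2,\infty}(B\setminus P_j)$, $f_j\to w$ and $\nabla f_j\to\nabla w$ in $L^2(B)$, and
$\limsup_j\Hd(P_j\cap\overline O)\le\Hd(J_w\cap\overline O)$ for every open $O\subset\subset B$.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Fix a ball $B\supset\supset\Omega'$. First, let $f\in W^{2,\infty}(B\setminus P)$ vanish near
$\overline D$, where $P$ is a finite union of closed $(d-1)$-simplices, and set $f=0$ on $P$. Take
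$w_n:=I_nf$, and let $\Delta_n$ be the union of the simplices which meet $P$. For large $n$ we have
$w_n\in V_n^0$. By \eqref{eq:interp}, $w_n\to f$ and $\one_{\Delta_n^c}\nabla w_n\to\nabla f$ in
$L^2(\Omega')$. For $r>0$ and large $n$,
\[
U_n^\T(\Delta_n)\subset U_{\eps_n+2h_n}\big(P\cap U_r(\Omega')\big).
\]
The Minkowski content of a compact subset of $P$ equals its $\Hd$-measure \cite[Section~2.13]{AFP}.
Letting $n\to\infty$ and $r\to0$, we get
$\limsup_nm_n(\Delta_n)\le\Hd(P\cap\overline{\Omega'})$.

By a diagonal argument, it is now enough to approximate $w\in X$ and $\nabla w$ in $L^2(\Omega')$ by
such $f$ and $\nabla f$, with $\Hd(P\cap\overline{\Omega'})\le\Hd(J_w)+o(1)$. By local reflection and
a partition of unity, we extend $w$ to a bounded, compactly supported function in $SBV^2(\R^d)$ with
$\Hd(J_w\cap\partial\Omega')=0$. Combining the inward directions of finitely many Lipschitz charts of
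$\partial D$ by a partition of unity, we obtain $\Xi\in C_c^\infty(\R^d;\R^d)$ such that the
diffeomorphisms $\Phi_s:=\mathrm{id}+s\Xi$ map $\overline D$ into $D$ for small $s>0$. The function
$w^s:=w\circ\Phi_s$ vanishes on the neighborhood $\Phi_s^{-1}(D)$ of $\overline D$. As $s\to0$, we
have $w^s\to w$ and $\nabla w^s\to\nabla w$ in $L^2$, and
\[
\Hd\big(J_{w^s}\cap\overline{\Omega'}\big)\le(1+Cs)\,\Hd\big(J_w\cap U_{Cs}(\Omega')\big)
\to\Hd(J_w\cap\Omega').
\]
For fixed $s$, let $f_j,P_j$ be given by the density theorem for $w^s$. Let $\chi$ be a smooth
function with $\chi=0$ near $\overline D$ and $\chi=1$ outside $\Phi_s^{-1}(D)$. Since
$\chi w^s=w^s$, the functions $f=\chi f_j$ with $P=P_j$ have the required properties if $s$ is small
and then $j$ is large.
\end{proof}

\end{document}
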